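\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Profinite completions of relatively hyperbolic virtually special groups, without hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zalesskii proved a Tits alternative for the profinite completion of a relatively hyperbolic virtually compact special group and determined its finitely generated pro-$p$ subgroups. We give a proof of his theorem that uses neither hierarchies nor acylindrical actions. Both parts follow from a statement about arbitrary right angled Artin groups, which we prove directly on their standard trees.
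\end{abstract}

\section{Introduction}

The closed subgroups of the profinite completion $\wh G$ record part of the geometry of a group $G$. Wilton and Zalesskii used this to recognize the geometry of a $3$-manifold from its finite quotients \cite{WZ1}. For hyperbolic virtually compact special groups and for $3$-manifold groups they obtained a Tits alternative in $\wh G$ and a description of the finitely generated pro-$p$ subgroups \cite{WZ1,WZ2}. Zalesskii \cite{Z} extended both results to the relatively hyperbolic case. The purpose of this paper is to give a simpler proof of that extension.

A group is \emph{virtually compact special} if a subgroup of finite index is the fundamental group of a compact special cube complex \cite{HW}. If $G$ is hyperbolic relative to $P_1,\dots,P_n$, a closed subgroup of $\wh G$ is \emph{parabolic} if it is conjugate into the closure of some $P_i$. In our setting this closure is $\wh P_i$. For a set of primes $\pi$ put $\Z_\pi=\prod_{p\in\pi}\Z_p$.

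\begin{theorem}[{\cite[Theorem 1.3]{Z}}]\label{main}
Let $G$ be a virtually compact special group, hyperbolic relative to $P_1,\dots,P_n$, and let $H\le\wh G$ be closed.
\begin{enumerate}
\item[(i)] Suppose that for no prime $p$ does $H$ contain a non-abelian free pro-$p$ group. Then $H$ is parabolic or has an open subgroup $\Z_\pi\rtimes\Z_\rho$, with $\pi,\rho$ disjoint and possibly empty. If $G$ is torsion free, this open subgroup can be taken to be $H$.
\item[(ii)] Suppose that $H$ is a finitely generated pro-$p$ group. Then $H$ is the fundamental pro-$p$ group of a finite graph of pro-$p$ groups in which the edge groups are finite and the infinite vertex groups are parabolic. If $H$ is torsion free, it is a free pro-$p$ product of parabolic subgroups and a free pro-$p$ group.
\end{enumerate}
\end{theorem}

In (i), disjointness forces $\Z_\rho$ to act on $\Z_p$, $p\in\pi$, through $C_{p-1}\le\Z_p^\times$. The wording of (ii) in \cite{Z} leaves the finite vertex groups and the free factor implicit. They arise in the proof there too, and they cannot be omitted: consider $C_p*\Z$, which is hyperbolic relative to the trivial subgroup.

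The proof in \cite{Z} is a brief induction resting on four substantial theorems: Einstein's malnormal hierarchy \cite{E}, the malnormality of the closures of its edge groups \cite[Theorem 4.2]{WZ1}, the Tits alternative for actions on profinite trees \cite{Z90}, and the structure of pro-$p$ groups acting acylindrically \cite[Theorem 3.8]{WZ2}. Later work on these subgroups also goes through hierarchies \cite{LZ1,LZ2}. We use none of the four. They are replaced by the following statement, in which hyperbolicity plays no role.

Let $A$ be a right angled Artin group (RAAG). The \emph{support} of $H\le\wh A$ is the smallest set $L$ of standard generators such that $H$ is conjugate into the closed subgroup generated by $L$. A set of generators is a \emph{join} if it can be partitioned into two non-empty sets that commute with each other.

\begin{theorem}\label{raag}
Let $A$ be a RAAG and $H\le\wh A$ a closed subgroup whose support is not a join.
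\begin{enumerate}
\item[(i)] If for no prime $p$ does $H$ contain a non-abelian free pro-$p$ group, then $H\cong\Z_\pi\rtimes\Z_\rho$ with $\pi\cap\rho=\varnothing$.
\item[(ii)] If $H$ is a finitely generated pro-$p$ group, then it is procyclic or a non-trivial free pro-$p$ product.
\end{enumerate}
\end{theorem}

The proof uses only basic profinite Bass--Serre theory, and its main step is an inclusion--exclusion count modulo $p$ (Lemma \ref{cover}). Theorem \ref{main} follows because a join gives a direct product in $G$, and such a product is parabolic. For this deduction we quote the Haglund--Wise embedding in a RAAG and the Sageev--Wise convex cores. As in \cite{Z}, we pass from an open subgroup of $H$ to $H$ by a general theorem of Weigel and Zalesskii.

Several ideas are borrowed. Supports in profinite RAAGs and the trees $T_s$ below were used by Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ}; Lemma \ref{normalizer} and Theorem \ref{raag}(i) are close to their results on centralizers and to their Tits alternative. That the primes other than $p$ restrict the action of a pro-$p$ group on a profinite tree was observed in \cite[Lemma 11.2]{WZ1}. Limits of free products, as in Lemma \ref{small}, appear in \cite{HZZ,WZ2}. Lemma \ref{core} is a form of the canonical completion and retraction of \cite{HW}. The relation between products and relative hyperbolicity in special groups is studied in \cite{G}.

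\section{Preliminaries}

In profinite groups, subgroups are closed and generation is topological. We write $d(H)$ for the minimal number of generators and $\Phi(H)$ for the Frattini subgroup. All our profinite spaces are second countable.

We follow \cite{R} for profinite graphs. A profinite graph with vertex set $V$ and closed edge set $E$ is a \emph{pro-$p$ tree} if
\begin{equation}\label{chain}
0\to\F_p[[E]]\xrightarrow{\ \delta\ }\F_p[[V]]\to\F_p\to0,\qquad \delta e=d_1e-d_0e,
\end{equation}
is exact, or equivalently if the same sequence over $\Z_p$ is exact. (If $E$ is not closed, it is replaced by the pointed space obtained by collapsing $V$.) A \emph{profinite tree} is a graph that is a pro-$p$ tree for all $p$. The \emph{subtrees} of a tree are its non-empty connected closed subgraphs. We need the following standard facts.

\begin{enumerate}
\item[(T1)] A non-empty intersection of subtrees is a subtree. A group that fixes no vertex has a unique minimal invariant subtree \cite[Propositions 2.4.9, 2.4.12]{R}.
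\item[(T2)] A group acting freely on a profinite tree is projective, so its Sylow subgroups are free. A group acting on a profinite tree, or a pro-$p$ group acting on a pro-$p$ tree, fixes a vertex if an open subgroup does \cite[Theorems 2.6, 2.8, 2.10]{ZM}.
\item[(T3)] The quotient of a pro-$p$ tree by a pro-$p$ group generated by its vertex stabilizers is a pro-$p$ tree \cite[Proposition 3.5]{RZ}. So is the graph obtained from a pro-$p$ tree by collapsing each connected component of a closed subgraph to a vertex \cite[p.~486]{Z92}.
\item[(T4)] A finitely generated pro-$p$ group acting on a pro-$p$ tree with trivial edge stabilizers is the free pro-$p$ product of a free pro-$p$ group and of vertex stabilizers, one for each orbit \cite[Theorem 9.6.1]{R}. Only finitely many factors are non-trivial.
\end{enumerate}

We also need three facts about torsion.

\begin{enumerate}
\item[(F1)] A torsion free profinite group with procyclic Sylow subgroups is $\Z_\pi\rtimes\Z_\rho$ with $\pi\cap\rho=\varnothing$. Indeed, in every finite quotient the commutator subgroup and the abelianization are cyclic of coprime orders \cite[10.1.10]{Rob}; pass to the limit and apply the Schur--Zassenhaus theorem.
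\item[(F2)] A torsion free virtually compact special group, for instance a RAAG, has torsion free profinite completion \cite[Lemma 3.3, Proposition 3.8]{MZ}.
\item[(F3)] If a finitely generated pro-$p$ group has an open subgroup that is a non-trivial free pro-$p$ product or $\Z_p$, then it splits non-trivially, as a pro-$p$ amalgam or HNN extension, over a finite subgroup. The two cases are \cite[Theorem A]{WeZ} and a special case of \cite[Theorem 1.1]{HZ}.
\end{enumerate}

\section{Pro-$p$ groups acting on profinite trees}

In the first two lemmas a profinite group $H$ acts on a profinite tree $T$ with vertex set $V$ and closed edge set $E$.

Say that a subtree $Y$ \emph{fills} if the elements $h\in H$ with $hY\cap Y\ne\varnothing$ generate $H$. In that case $HY$ is a subtree, being the closure of a connected union of translates of $Y$. A single vertex fills only if $H$ fixes it.

\begin{lemma}\label{cover}
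Let $H$ be finitely generated pro-$p$, and let $Y_1,\dots,Y_k$ be subtrees such that $HY_1\cup\dots\cup HY_k$ contains an $H$-invariant subtree $D$. Then some $Y_i$ fills.
\end{lemma}

\begin{proof}
Intersecting the $Y_i$ with $D$ and discarding empty intersections, we may assume that $D=\bigcup_i HY_i$. Put $\Phi=\Phi(H)$ and take a prime $\ell\neq p$. Taking $\Phi$-coinvariants is exact on profinite $\F_\ell[[\Phi]]$-modules, so by \eqref{chain} the graph $\Phi\bs D$ is a pro-$\ell$ tree. Thus its closed subgraphs have $H_1(-,\F_\ell)=0$. If $b=\dim H_0(-,\F_\ell)$ denotes the number of components, the Mayer--Vietoris sequence gives
\[
b(X\cup X')+b(X\cap X')=b(X)+b(X')
\]
for closed subgraphs $X,X'$ with finitely many components.

For $j=(i,h\Phi)$ in the finite set $\Sigma=\{1,\dots,k\}\times H/\Phi$, let $X_j$ be the image of $hY_i$ in $\Phi\bs D$. These connected subgraphs cover $\Phi\bs D$, so by inclusion--exclusion
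\[
1=\sum_{\varnothing\ne\sigma\subseteq\Sigma}(-1)^{|\sigma|-1}\,b\Big(\bigcap_{j\in\sigma}X_j\Big).
\]
The $p$-group $H/\Phi$ permutes the sets $\sigma$, and the summands are constant on orbits. Reducing modulo $p$, we find an invariant $\sigma$ whose summand is non-zero. It contains $\{i\}\times H/\Phi$ for some $i$, so the images of all the $hY_i$ have a common point. Hence every coset of $\Phi$ contains an element $h$ with $hY_i\cap Y_i\ne\varnothing$, and these elements generate $H$.
\end{proof}

\begin{lemma}\label{axis}
Let $h\in H$ generate a pro-$p$ subgroup $Z$ that fixes no vertex.
\begin{enumerate}
\item[(a)] The centralizer of $Z$ in $H$ has finite index in its normalizer.
\item[(b)] If $H$ is finitely generated pro-$p$, there are an edge $e$ and an open neighbourhood $O$ of $h$ such that every subtree invariant under some element of $O$ meets $He$.
\end{enumerate}
\end{lemma}

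\begin{proof}
The vertex stabilizers of $Z$ lie in $Z^p$, so $Z/Z^p$ acts freely on $Z^p\bs V$. A clopen fundamental domain yields a continuous $f\colon V\to\F_p$ with $f(hx)=f(x)+1$ for all $x$. By compactness $f$ is invariant under an open normal subgroup $W$ of $H$. Then $df(e)=f(d_1e)-f(d_0e)$ is invariant under $U=ZW$.

For $u\in U$ and $x\in V$, let $c(u)$ be the image of $\delta^{-1}(ux-x)\in\Z_p[[E]]$ in $\Z_p[[U\bs E]]$. Changing $x$ changes this chain by an element $u\gamma-\gamma$, so $c(u)$ does not depend on $x$. It follows that $c$ is a continuous homomorphism. Let $\bar c$ be its reduction modulo $p$. Since $df$ takes the value $f(hx)-f(x)=1$ on $\bar c(h)$, we have $\bar c(h)\ne0$.

(a) The target of $c$ is torsion free abelian, so $c$ is injective on $Z$ and constant on conjugacy classes of $U$. Hence an element of $U$ that normalizes $Z$ centralizes it.

(b) The map $\bar c$ is constant on $O=h\Phi(U)$, which is open because $U$ is finitely generated. There is a smallest closed set $X\subseteq U\bs E$ with $\bar c(h)\in\F_p[[X]]$. It is non-empty; choose $e$ with $Ue\in X$. If a subtree $Y$ is invariant under $h'\in O$, computing $\bar c(h')$ at a vertex of $Y$ shows that the image of $E(Y)$ contains $X$. So $Y$ meets $Ue$.
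\end{proof}

\begin{lemma}\label{small}
Let $H$ be a finitely generated pro-$p$ group that is neither procyclic nor a non-trivial free pro-$p$ product. Then there is an open normal subgroup $N$ such that $H$ fixes a vertex whenever it acts on a pro-$p$ tree with all edge stabilizers in $N$.
\end{lemma}

\begin{proof}
Suppose not. Let $N_1=\Phi(H)$ and $N_{j+1}=\Phi(N_j)$. For each $j$ take an action without a fixed vertex whose edge stabilizers generate a subgroup $R_j\le N_j$. By (T3) the quotient of the tree by $R_j$ is a pro-$p$ tree. The group $H/R_j$ acts on it with trivial edge stabilizers. Since $R_j\le\Phi(H)$, it fixes no vertex and $d(H/R_j)=d(H)\ge2$. By (T4) it is a non-trivial free product. So $H$ has a generating tuple $(a_j,b_j)$ of length $d(H)$, with both subtuples non-empty, whose image gives $H/R_j=\langle a_j\rangle\amalg\langle b_j\rangle$.

Along a subsequence the lengths of $a_j,b_j$ are constant and $(a_j,b_j)$ converges to a minimal generating tuple $(a,b)$. We obtain a contradiction by showing that $H=\langle a\rangle\amalg\langle b\rangle$. Let $\alpha\colon\langle a\rangle\to F$ and $\beta\colon\langle b\rangle\to F$ be homomorphisms to a finite $p$-group. Choose $k$ so that every homomorphism $H\to F$ kills $N_k$, and so that $\alpha,\beta$ factor through the images of their domains in $H/N_k$. Choose $j\ge k$ with $(a_j,b_j)\equiv(a,b)$ modulo $N_k$. The two free factors of $H/R_j$ map onto these images, so there is a homomorphism $H\to F$ with $a_j\mapsto\alpha(a)$ and $b_j\mapsto\beta(b)$. It kills $N_k$, and therefore extends $\alpha$ and $\beta$.
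\end{proof}

\section{Subgroups of profinite completions of right angled Artin groups}

Let $A$ be a RAAG with finite standard generating set $S$. For $L\subseteq S$ let $A_L$ be the subgroup generated by $L$. Killing the other generators gives a retraction $r_L\colon\wh A\to\wh A_L$. We call $g\wh A_L$ a \emph{coset of type $L$}, and write $L^\perp$ for the set of generators outside $L$ that commute with all of $L$.

Since $r_Lr_M=r_{L\cap M}$, we have $\wh A_L\cap\wh A_M=\wh A_{L\cap M}$. Likewise, applying $r_L$ shows that $\wh A_L\cap g\wh A_Mg^{-1}$ is conjugate into $\wh A_{L\cap M}$. So the support of a subgroup is well defined.

Let $I\subseteq S$ consist of one generator or of two non-commuting generators. Then $\wh A$ is a proper profinite HNN extension of $\wh A_{S-I}$, with stable letters $s\in I$ centralizing $\wh A_{s^\perp}$. Its standard profinite tree $T_I$ \cite[Proposition 3.8]{ZM} has as vertices the cosets of type $S-I$. For each $s\in I$ it has edges $g\wh A_{s^\perp}$, running from $g\wh A_{S-I}$ to $gs\wh A_{S-I}$. A subgroup has $s$ in its support exactly when it fixes no vertex of $T_s$.

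A coset $K$ of type $L$ determines a subtree $T_I(K)$, with vertices $k\wh A_{S-I}$ and edges $k\wh A_{s^\perp}$ for $k\in K$, $s\in I\cap L$. It is connected because it is an image of the profinite Cayley graph of $\wh A_L$. Note that $gT_I(K)=T_I(gK)$, and that $T_s(K)$ is a single vertex if $s\notin L$.

\begin{lemma}\label{normalizer}
If $B$ has support $L$ and $B\le\wh A_L\cap g\wh A_Lg^{-1}$, then $g\in\wh A_{L\cup L^\perp}$.
\end{lemma}

\begin{proof}
Let $s\in L$. The $B$-invariant subtrees $T_s(\wh A_L)$ and $T_s(g\wh A_L)$ both contain the minimal one, so they share an edge. Hence $g\in\wh A_L\wh A_{s^\perp}\wh A_L\subseteq\wh A_{L\cup s^\perp}$. Now intersect over $s\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raag}]
Conjugating $H$ and discarding generators, we may assume that $H\ne1$ has support $S$, which is not a join. Thus $H$ fixes no vertex of any $T_s$.

\medskip
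(i) We first note that a subgroup $B\neq1$ normalized by a subgroup of support $S$ has itself support $S$. Indeed, if $L$ is the support of $B$, then Lemma \ref{normalizer} gives $S=L\cup L^\perp$, and so $L^\perp=\varnothing$.

Choose a minimal $L\subseteq S$ such that $r_L$ is injective on $H$, and let $s\in L$. Then $R=H\cap\ker r_{L-s}$ is a non-trivial normal subgroup of $H$. Its copy $r_L(R)$ lies in $\ker r_{S-s}$, which acts freely on $T_s$. By (T2) and the hypothesis, the Sylow subgroups of $R$ are free of rank at most one. By (F1), $R$ has a normal Sylow subgroup $Z\cong\Z_p$. It is normal in $H$, so it has support $S$.

Let $1\ne x\in H$. By Lemma \ref{axis}(a), some power $x^m$, $m\ge1$, centralizes $Z$, and $x^m\ne1$ by (F2). So $\langle x^m\rangle$ has support $S$, and $x$ fixes no vertex of $T_s$. Thus $H$ acts freely on $T_s$, and (T2) and (F1) apply to $H$ itself.

\medskip
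(ii) Suppose that the conclusion fails, and take $N$ from Lemma \ref{small}. Every $h\in H-N$ fixes no vertex of some $T_t$, so Lemma \ref{axis}(b) assigns to it a neighbourhood and an edge of $T_t$. By compactness, finitely many of these neighbourhoods $O_1,\dots,O_k$ cover $H-N$. The corresponding edges are cosets $K_i$ of type $t_i^\perp$.

\smallskip
\emph{Step 1. For each $s\in S$, some $T_s(K_i)$ fills.}

Let $K$ be an edge of $T_s$ whose stabilizer in $H$ is not contained in $N$. Then $K$, and hence $T_{t_i}(K)$, is invariant under an element of some $O_i$. So $T_{t_i}(K)$ contains an edge $hK_i$ with $h\in H$. This says that $t_i\in s^\perp$ and $K\cap hK_i\ne\varnothing$. The condition is symmetric, so $K$ is an edge of $hT_s(K_i)$.

Now collapse the components of $\Delta=\bigcup_i HT_s(K_i)$ in $T_s$. By (T3) we get a pro-$p$ tree, and all its edge stabilizers lie in $N$. So $H$ fixes one of its vertices. As $H$ fixes no vertex of $T_s$, it preserves a component of $\Delta$, and Lemma \ref{cover} applies.

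\smallskip
\emph{Step 2. Let $K$ be a coset. If $T_s(K)$ fills and $u\in S$ does not commute with $s$, then $T_u(K)$ fills.}

Choose generators $h_1,\dots,h_m$ of $H$ such that $T_s(K)$ and $h_jT_s(K)$ share a vertex $K'_j$. Thus $K'_j$ is a coset of type $S-s$ that meets both $K$ and $h_jK$. For $I=\{s,u\}$, the union
\[
Y=T_I(K)\cup T_I(K'_1)\cup\dots\cup T_I(K'_m)
\]
is a subtree that meets every $h_jY$. So $HY$ is a subtree, and by Lemma \ref{cover} one of the displayed subtrees fills. The natural equivariant maps from $V(T_I)$ to $V(T_s)$ and $V(T_u)$ show that the corresponding subtrees of $T_s$ and $T_u$ fill as well. But $T_s(K'_j)$ is a single vertex, which does not fill. Hence $T_I(K)$ and $T_u(K)$ fill.

\smallskip
Since $S$ is not a join, any two generators are linked by a sequence in which consecutive terms do not commute. By the two steps, there is therefore an $i$ such that $T_s(K_i)$ fills for every $s\in S$. This is impossible, because $T_{t_i}(K_i)$ is a single vertex.
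\end{proof}

\section{Subgroups of profinite completions of relatively hyperbolic virtually special groups}

A \emph{core} for a subgroup $Q$ of a RAAG $A$ is a non-empty $Q$-invariant set $C\subseteq A$, convex in the Cayley graph, with $Q\bs C$ finite.

\begin{lemma}\label{core}
Let $C$ be a core for $Q$ and let $L\subseteq S$.
\begin{enumerate}
\item[(a)] The map $\wh Q\to\wh A$ is injective.
\item[(b)] For $x,y\in C$, the set $Q\cap xA_Ly^{-1}$ is dense in $\wh Q\cap x\wh A_Ly^{-1}$.
\item[(c)] A subgroup $B\le\wh Q$ with support $L$ is conjugate in $\wh Q$ into $y\wh A_Ly^{-1}$ for some $y\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in C$ and $s\in S$, the set $C\cap x\langle s\rangle$ is an interval. If it is infinite, two of its points lie in one $Q$-orbit, so it is the whole line. Put $x*s=xs$ if $xs\in C$, and otherwise let $x*s$ be the first point of the interval. This is a permutation of $C$ that commutes with $Q$. If distinct generators $s,t$ commute, then $C\cap x\langle s,t\rangle$ is a product of two intervals, so their permutations commute. We obtain a right action of $A$ on $C$. Following a path in $C$ from $x$ to $y$ gives the first of the relations
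\begin{equation}\label{action}
x*(x^{-1}y)=y,\qquad x*A_L\subseteq xA_L\qquad(x,y\in C),
\end{equation}
and the second is clear.

Let $\wh C=\varprojlim U\bs C$, over the normal subgroups $U$ of finite index in $Q$. It is a finite union of free $\wh Q$-orbits and carries a continuous right action of $\wh A$ that commutes with $\wh Q$. By continuity \eqref{action} holds for $\wh C$ and $\wh A_L$, with products taken after applying the natural map $\wh C\to\wh A$. The first relation shows that this map is injective, which proves (a).

The relations also give $\wh C\cap x\wh A_L=x*\wh A_L$. For $x\in C$, the set $C\cap xA_L=x*A_L$ is dense in it. Intersecting with the open subset $\wh Qy$ of $\wh C$, which meets $C$ in $Qy$, we get (b).

For (c), let $B\le a\wh A_La^{-1}$, take $x\in C$ and put $z=x*(x^{-1}a)$. For $b\in B$,
\[
bz=(bx)*(x^{-1}a)=x*(x^{-1}ba)=z*(a^{-1}ba)\in z\wh A_L .
\]
So $B\le z\wh A_Lz^{-1}$, and $z\in\wh Qy$ for some $y\in C$.
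\end{proof}

Let $G$ be as in Theorem \ref{main}. Put $\Omega_0=\bigsqcup_i G/P_i$ and $\Omega=\bigsqcup_i\wh G/\overline{P_i}$, so that the parabolic subgroups of $\wh G$ are those fixing a point of $\Omega$. We use the following facts about the discrete group.

\begin{enumerate}
\item[(G1)] Some normal subgroup $G_0$ of finite index in $G$ embeds in a RAAG $A$ with a core $C$. Indeed, a finite cover of a compact special cube complex maps to a Salvetti complex by a local isometry \cite{HW}, and $C$ is the vertex set of its universal cover.
\item[(G2)] The stabilizer in $G_0$ of a point of $\Omega_0$ has a core contained in $C$. Indeed, $G_0$ is hyperbolic relative to representatives of these stabilizers. When a relatively hyperbolic group acts properly and cocompactly on a CAT(0) cube complex, each peripheral subgroup acts cocompactly on a convex subcomplex \cite[Theorem 1.1]{SW}.
\item[(G3)] Every subgroup $\Z^2$ of $G$ fixes a point of $\Omega_0$, and an infinite subgroup fixes at most one. These are basic properties of relatively hyperbolic groups \cite{O}. In particular, a point of $\Omega_0$ fixed by an infinite subgroup is fixed by its normalizer.
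\end{enumerate}

By Lemma \ref{core}(a), the open subgroup $\wh G_0$ of $\wh G$ is also a subgroup of $\wh A$. The same lemma, applied to $P_i\cap G_0$, gives $\overline{P_i}=\wh P_i$.

\begin{proposition}\label{join}
If the support $L$ of $B\le\wh G_0$ is a join, then the normalizer of $B$ in $\wh G$ is parabolic.
\end{proposition}

\begin{proof}
It suffices to show that $B$ fixes exactly one point of $\Omega$. By Lemma \ref{core}(c), after conjugating $B$ in $\wh G_0$ and $G_0$ in $A$, we may assume that $1\in C$ and $B\le\wh A_L$. Put $M=L\cup L^\perp$ and $J=G_0\cap A_M$. Then $B\le\overline J$ by Lemma \ref{core}(b).

\emph{Existence.} Write $L$ as the join of $L_1$ and $L_2$. Then $A_M=A_1\times A_2$, where $A_1=A_{L_1}$ and $A_2=A_{L_2\cup L^\perp}$. Since $B$ has support $L$, both projections of $J$ are non-trivial, hence infinite. They lie in $C$, because $J\subseteq C$ and the projections of $j\in J$ lie on geodesics from $1$ to $j$. So two elements of $A_i$ lie in the same $G_0$-orbit, which gives $1\ne j_i\in J\cap A_i$ for $i=1,2$. By (G3), $\langle j_1,j_2\rangle\cong\Z^2$ fixes a point $\omega\in\Omega_0$. Then $\omega$ is fixed by $J\cap A_1$, which centralizes $j_2$, and by $J$, which normalizes $J\cap A_1$. So $\overline J$ and $B$ fix the image of $\omega$ in $\Omega$.

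\emph{Uniqueness.} Every point of $\Omega$ has the form $g\omega'$ with $g\in\wh G_0$ and $\omega'\in\Omega_0$. Suppose that $B$ fixes it. Then $g^{-1}Bg\le\wh Q$, where $Q$ is the stabilizer of $\omega'$ in $G_0$. By (G2) and Lemma \ref{core}(c), after changing $g$ within $g\wh Q$ we have
\[
g^{-1}Bg\le\wh Q\cap y\wh A_Ly^{-1}
\]
for some $y\in C$ in a core of $Q$. By Lemma \ref{core}(b), $Q'=Q\cap yA_Ly^{-1}$ is non-trivial, hence infinite. By Lemma \ref{normalizer}, $gy\in\wh A_M$. So by Lemma \ref{core}(b), $g$ lies in the closure of $G_0\cap A_My^{-1}$, which is a coset $Jg_0$. As $g_0y\in A_M$, the group $g_0Q'g_0^{-1}$ lies in $J$. It fixes both $\omega$ and $g_0\omega'$, so $g_0\omega'=\omega$ by (G3). Since $g\in\overline Jg_0$, we conclude that $g\omega'=\omega$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subgroup $H_0=H\cap\wh G_0$ is open and normal in $H$, and torsion free by (F2). If its support is a join, then $H$ is parabolic by Proposition \ref{join} and both parts hold. Otherwise Theorem \ref{raag} applies to $H_0$.

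\medskip
(i) We get $H_0\cong\Z_\pi\rtimes\Z_\rho$. If $G$ is torsion free, so is $H$, by (F2). A torsion free virtually free pro-$p$ group is free \cite{S}, so the Sylow subgroups of $H$ are procyclic, and (F1) applies to $H$.

\medskip
(ii) We argue by induction on $d(H_0)$. If $H_0=1$, then $H$ is finite. If not, $H_0$ is $\Z_p$ or a non-trivial free pro-$p$ product, so by (F3) $H$ splits non-trivially over a finite subgroup. On the standard pro-$p$ tree of this splitting, $H_0$ acts with trivial edge stabilizers and, by (T2), without a fixed vertex. By (T4), each vertex group $H'$ meets $H_0$ in a proper free factor of $H_0$. So $d(H'\cap H_0)<d(H_0)$, and $H'$ has a decomposition of the required kind. By (T2), the finite edge groups attached to $H'$ are conjugate into vertex groups of that decomposition. We may therefore substitute it for $H'$, and this gives the decomposition of $H$.

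If $H$ is torsion free, the edge groups and the finite vertex groups are trivial. Then $H$ is the free pro-$p$ product of the parabolic vertex groups and a free pro-$p$ group.
\end{proof}

\end{document}
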